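\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{informal}{Theorem 1.5 (Informal statement)}
\newcommand{\Pb}{\mathbf P}\newcommand{\Eb}{\mathbf E}
\renewcommand{\P}{\mathbb P}\newcommand{\E}{\mathbb E}
\newcommand{\Pe}{\mathbb P^{\mathcal E}}\newcommand{\Ee}{\mathbb E^{\mathcal E}}
\newcommand{\Q}{\mathbb Q}\newcommand{\Oc}{\mathcal O}\newcommand{\un}{\mathbf 1}

\title{The cost of sampling the continuous random energy model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many energies an algorithm must read in order to sample, in total variation, the Gibbs measure of the continuous random energy model on a binary tree of height $n$. We locate the threshold $\beta_*$ at which this number stops being polynomial. Below $\beta_*$ we find its exact exponent, both in $n$ and in the accuracy. Above $\beta_*$ it is at least $\exp(cn^{1/3}(\log n)^{2/3})$, and this is optimal, up to the value of $c$, for strictly concave covariances. For the branching random walk at and above the critical point, we compute the limit of the best error achievable with $e^{\zeta\sqrt n}$ queries. These results rest on a general relation between the cost of sampling and the regular lines of slow random walks on trees.
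\end{abstract}

\section{Introduction}

Our model lives on the binary tree of height $n$, with root $e$. We write $|x|$ for the generation of a vertex $x$, $x^*$ for its parent, $x_k$ for its ancestor in generation $k$, and $y\le x$ if $y$ is $x$ or an ancestor of $x$. The leaves are the vertices of generation $n$. The environment $\mathcal E=(g(x),x\ne e)$ consists of independent standard Gaussian variables, and $\Pb$ is its law. Throughout, $A\in C^2([0,1])$ satisfies $A(0)=0$ and $A'>0$. The continuous random energy model (CREM, see \cite{DS,BK}) and its Gibbs measure at inverse temperature $\beta>0$ are
\[
Y(x):=\sum_{k=1}^{|x|}\sqrt{a_k}\,g(x_k),\qquad a_k:=n\Big(A\big(\tfrac kn\big)-A\big(\tfrac{k-1}n\big)\Big),\qquad
\mu(x):=\frac{e^{\beta Y(x)}}{\sum_{|y|=n}e^{\beta Y(y)}}\quad(|x|=n).
\]
The choice $A(t)=t$ gives the Gaussian branching random walk.

An \emph{algorithm with budget $Q$} knows $A,\beta,n$ and has a random seed independent of $\mathcal E$. It queries the value of $Y$ at no more than $Q$ vertices, chosen adaptively anywhere in the tree, and returns a leaf $\xi$. We denote by $\Pe$ the probability given $\mathcal E$, by $\P$ the annealed probability, and by $\nu$ the law of $\xi$ under $\Pe$. With $\|\cdot\|$ the total variation distance, the optimal error and the cost of sampling are
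\[
\Delta_n(Q):=\inf\Eb\|\nu-\mu\|,\qquad Q_n(\varepsilon):=\min\{Q\in\mathbb N:\Delta_n(Q)\le\varepsilon\},
\]
where the infimum runs over algorithms with budget $Q$.

Addario-Berry and Maillard \cite{ABM} found the hardness threshold for optimization in this query model, and asked at which temperature sampling becomes hard. For the weak requirement that the relative entropy be $o(n)$, this was answered by Ho and Maillard \cite{HM} and Ho \cite{Ho}. In that sense a concave $A$ is easy at every temperature. For the branching random walk above its critical point, \cite{HM} also gives a lower bound $e^{\zeta\sqrt n}$, with some small $\zeta$, for samplers that are sufficiently accurate in relative entropy. In total variation, Lee and Wu \cite{LW} constructed polynomial samplers for
\[
\beta<\beta_*:=\sqrt{2\log2\,/\max A'} .
\]
Their running time is a power of $1/\varepsilon$, and they gave evidence that this is unavoidable for their Markov chain. To our knowledge three questions remained open. Is $\beta_*$ the threshold in total variation, in particular for concave $A$? What is the true cost below $\beta_*$? What is it at and above $\beta_*$, even for the branching random walk?

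We approach them with an idea from the theory of randomly biased walks on trees. Andreoletti and Kagan \cite{AK} study \emph{generalized ranges}, which are sums, over the trace of the walk, of functions of the local time and of the potential. They evaluate them on \emph{regular lines}, the ancestral lines along which the potential has no large downfall (a notion going back to Hu and Shi \cite{HS16}). The walk does not leave these lines, and on them the second moment of an excursion is small enough for the range to concentrate. We use both halves of this idea. The first holds for the trace of \emph{every} algorithm, and the second turns the walk into a sampler.

We first give the results for the main cases, then the general principle, informally and in full.

\subsection{First results: examples}

At high temperature the exponent of the cost depends on $A$ only through $\beta_*$.

\begin{theo}\label{th1}
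Let $\beta<\beta_*$, $\varepsilon\in(0,1)$ and $\gamma\ge0$. Then
\[
\lim_{n\to\infty}\frac{\log Q_n(\varepsilon n^{-\gamma})}{\log n}=\frac{\beta_*^2+\gamma\beta^2}{\beta_*^2-\beta^2}.
\]
\end{theo}

Thus no sampler has linear cost, the degree must diverge as $\beta\uparrow\beta_*$, and no sampler has a cost polynomial in $n$ and $\log(1/\varepsilon)$. The next theorem shows that $\beta_*$ is the threshold. Put
\[
\ell=\ell_n:=n^{1/3}(\log n)^{2/3}.
\]

\begin{theo}\label{th2}
Let $\beta>\beta_*$. There is $c>0$ such that $\Delta_n(e^{c\ell_n})\to1$.
\end{theo}

This covers the concave models that are easy in the sense of \cite{Ho}. The scale $\ell_n$, including its logarithm, cannot be improved.

\begin{theo}\label{th3}
Let $\beta>\beta_*$ and assume $A''<0$ on $[0,1]$. There is $C<\infty$ such that $\Delta_n(e^{C\ell_n})\to0$. Hence $\log Q_n(\varepsilon)\asymp n^{1/3}(\log n)^{2/3}$ for every $\varepsilon\in(0,1)$.
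\end{theo}

The branching random walk is harder, and there we obtain the whole trade-off between budget and error. We allow $\beta=\infty$, meaning that $\mu$ is the Dirac mass at the leaf maximizing $Y$. Let $\sigma^2:=2\log 2$, and for a function $w$ on $[0,1]$ let $w^\#:=\max_{s\le t}(w_s-w_t)$.

\begin{theo}\label{th4}
Let $A(t)=t$, so that $\beta_*=\sigma$. For every $\zeta>0$,
\[
\lim_{n\to\infty}\Delta_n\big(e^{\zeta\sqrt n}\big)=
\begin{cases}
P(\sigma\,\mathfrak m^\#>\zeta)&\text{if }\beta=\beta_*,\\
P(\sigma\max\mathfrak e>\zeta)&\text{if }\beta\in(\beta_*,\infty],
\end{cases}
\]
where $\mathfrak m$ is a Brownian meander and $\mathfrak e$ a Brownian excursion, both of length one.
\end{theo}

In particular the scale $\sqrt n$ of \cite{HM} is the right one in total variation, and the critical point is already hard. The case $\beta=\infty$ gives the best probability of finding the exact optimal path, for the Gaussian version of the search problem of Karp and Pearl \cite{KP}. We do not treat $\beta=\beta_*$ for non-linear $A$, and we do not match the constants of Theorems \ref{th2} and \ref{th3}.

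\subsection{A general result (informal statement)}

For a function $f$ on the tree, write $\nabla f(x):=f(x)-f(x^*)$ and $f_z(x):=f(x)-f(z)$. The process
\[
V(x):=\sum_{k=1}^{|x|}\big(\sigma^2-\sigma g(x_k)\big)
\]
is a branching random walk in the boundary case, since $\psi(s):=\log\Eb\sum_{|x|=1}e^{-sV(x)}=\sigma^2(s-1)^2/2$. The CREM assigns to generation $k$ of $V$ the inverse temperature $b_k:=\beta\sqrt{a_k}/\sigma$. With $b_*:=\beta/\beta_*$, we have
\[
c\le b_k\le b_*,\qquad |b_{k+1}-b_k|\le C/n .
\]
Generation $k$ is \emph{frozen} if $b_k\ge1$. Let $\hat b_k:=b_k\wedge1$, and define the energy $G$ and the potential $U$ by
\[
G(x):=\sum_{k=1}^{|x|}\big(b_k\nabla V(x_k)+\psi(\hat b_k)\big),\qquad
U(x):=\sum_{k=1}^{|x|}\big(\hat b_k\nabla V(x_k)+\psi(\hat b_k)\big).
\]
Put $Z_z:=\sum_{x\ge z,|x|=n}e^{-G_z(x)}$ and $Z:=Z_e$. The Gibbs mass of the leaves descending from $z$ is then $\mu(z):=e^{-G(z)}Z_z/Z$. Following \cite{AK}, the $\lambda$-regular lines are
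\[
\Oc_\lambda:=\{x:\ H_y\le\lambda\text{ for all }y\le x\},\qquad H_x:=\sum_{y\le x}e^{U(y)-U(x)}.
\]
They are tied to the maximal downfall $U^\#(x):=\max_{y\le y'\le x}(U(y)-U(y'))$ by
\begin{equation}\label{HU}
e^{U^\#(x)}\le\max_{y\le x}H_y\le(n+1)e^{U^\#(x)} .
\end{equation}
The central quantity is the mean Gibbs mass of the irregular lines, $\Psi_n(\lambda):=\Eb\,\mu(\Oc_\lambda^c)$.

\begin{informal}
With a budget of about $\lambda$, no algorithm has an error smaller than $\Psi_n(\lambda)$. If $\mu$ is not much larger than $e^{-U}$, the biased walk with potential $U$ attains this error.
\end{informal}

Heuristically, the three scales above are the sizes of $U^\#$ along a line chosen from $\mu$. Below $\beta_*$ this line is a random walk with positive drift, whose downfalls are logarithmic. In Theorem \ref{th4} it is a centred walk kept positive. In Theorem \ref{th3} it is pressed against a wall by a force of order $1/n$. The width $n^{1/3}$ of that last picture is known from \cite{MZ}, and the factor $(\log n)^{2/3}$ is familiar for the maximum of an interface in prewetting \cite{GG}.

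\subsection{A general result (full statement)}

Let $\mathcal S$ be a subtree with root $z$. Attach a vertex $z^*$ to $z$, and give conductance $e^{-U_z(x)}$ to the edge $(x^*,x)$, $x\in\mathcal S$. An \emph{excursion in $\mathcal S$} is a trajectory of the associated reversible walk from $z^*$ until its return to $z^*$. Let $N_x$ be the number of its steps from $x^*$ to $x$, so that $N_z=1$, and $N_x=0$ off $\mathcal S$. For the subtrees used below, an excursion is simulated by querying the two children of each visited vertex. This takes at most $2\sum_xN_x$ queries. The use of such a walk for sampling goes back to Sinclair and Jerrum \cite{SJ}.

Let $\kappa:=(b_*\wedge1)^{-2}$. Let $\mathcal P_m$ be the set of vertices $x$ such that every sum of $m$ consecutive terms of $(g(x_k))_{1\le k\le|x|}$ is positive.

\begin{proposition}\label{prop}
\emph{Lower bound.} For each vertex $z$, let $B_z$ be an event depending only on $(g(y),y>z)$, with $\Pb(B_z)\le p$. For every algorithm with budget $Q$ and every $m\ge1$,
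\begin{align}
\P(B_z\text{ occurs for some }z\le\xi)&\le(n+1)(Q+1)p,\label{L1}\\
\P(\xi\in\mathcal P_m\text{ and }B_z\text{ occurs for some }z\le\xi)&\le3m(Q+1)p.\label{L2}
\end{align}
\emph{Upper bound.} An excursion in $\mathcal S$ satisfies $\Ee N_x=e^{-U_z(x)}$ for $x\in\mathcal S$. If $\mathcal S=\Oc_\lambda$ with $\lambda\ge1$, then
\begin{equation}\label{U1}
\E\Big[\Big(\sum_{|x|=n}N_x\Big)^2\Big]\le(n+2)\lambda .
\end{equation}
If $\beta<\beta_*$ and $\mathcal S$ consists of a vertex $z$ and its descendants over $m$ generations, $1\le m\le n-|z|$, then
\begin{equation}\label{U2}
\E\Big[\Big(\sum_xN_x\Big)^\kappa\Big]\le Cm^{4\kappa}.
\end{equation}
\end{proposition}

\begin{theo}[Full statement]\label{th5}
Let $\lambda,D\ge1$, and let $\mathcal A_D$ be the event that $Z\ge1/D$ and $e^{U(x)-G(x)}\le D$ for every leaf $x$. For all $Q\ge0$,
\begin{align}
\Delta_n(Q)&\ge\Psi_n(\lambda)-(n+1)^2(Q+1)/\lambda,\label{G1}\\
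\Delta_n(n^4D^4\lambda)&\le\Psi_n(\lambda)+\Pb(\mathcal A_D^c)+Cn^{-1/2}.\label{G2}
\end{align}
\end{theo}

Section 2 derives the five theorems from Proposition \ref{prop} and from estimates on the Gibbs measure. Section 3 proves the proposition. Section 4 proves the estimates, which do not involve algorithms. A list of notations closes the paper.

\section{Proof of the theorems}

\subsection{Preliminary material}

The positive constants $c,C$ may change from line to line. They never depend on $n$, which is taken large. ``With high probability'' (w.h.p.) means with probability tending to one. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$.

For $|z|=k-1$, a Gaussian computation gives
\begin{equation}\label{mom}
\Eb\sum_{u:\,u^*=z}e^{-p\nabla U(u)}=\exp\Big(\frac{\sigma^2}2(p-1)(p\hat b_k^2-1)\Big).
\end{equation}
This equals $1$ for $p=1$ and is at most $1$ for $p=\kappa$. The maximal inequality for non-negative supermartingales therefore gives, for every $z$ and $h$,
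\begin{equation}\label{max}
\Pb(\exists y\ge z:U_z(y)\le-h)\le e^{-\kappa h},\qquad \Pb(\exists y\ge z:V_z(y)\le-h)\le e^{-h}.
\end{equation}
The next lemma is the usual exponential tilting of Gaussian variables.

\begin{lemm}[Many-to-one]\label{mto}
Under the probability $F\mapsto\Eb\sum_{|x|=n}e^{-U(x)}F(g(x_1),\dots,g(x_n))$, the $g(x_k)$ are independent with laws $\mathcal N(\sigma\hat b_k,1)$. The sequence $(U(x_k))_k$ is then a walk $(S_k)_k$ with independent increments of laws $\mathcal N(\sigma^2(1-\hat b_k^2)/2,\ \sigma^2\hat b_k^2)$.
\end{lemm}

Summation by parts is used in two forms. If $|w_k|\le C$ and $|w_{k+1}-w_k|\le C/n$, then
\begin{equation}\label{abel}
\Big|\sum_{i<k\le j}w_k(y_k-y_{k-1})\Big|\le C'\max_{i\le k\le j}|y_k|.
\end{equation}
If $(w_k)$ is non-negative and non-increasing, $y_0=0$ and $\min_k y_k\ge-h$, then
\begin{equation}\label{abel2}
\sum_{1\le k\le j}w_k(y_k-y_{k-1})\ge-w_1h .
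\end{equation}
We also need three known results on $V$.

\smallskip\noindent\textbf{Fact 1} \cite{HS09}. $\min_{|x|=n}V(x)/\log n\to3/2$ in probability.

\smallskip\noindent\textbf{Fact 2} \cite{FZ,FHS}. $n^{-1/3}\min_{|x|=n}\max_{k\le n}V(x_k)$ converges in probability to a finite constant. With \eqref{max}, it follows that w.h.p.\ some leaf satisfies $\max_k|V(x_k)|\le Cn^{1/3}$.

\smallskip\noindent\textbf{Fact 3}. Choose a leaf $x$ with probability proportional to $e^{-bV(x)}$, or the minimizer of $V$ if $b=\infty$. The annealed law of $(V(x_{\lfloor tn\rfloor})/(\sigma\sqrt n))_{t\in[0,1]}$ converges weakly to that of $\mathfrak m$ if $b=1$ \cite{Mad}, and to that of $\mathfrak e$ if $1<b<\infty$ \cite{CMM} or $b=\infty$ \cite{Chen}.

\smallskip
Finally, for any set of leaves $F$ determined by $\mathcal E$,
\begin{equation}\label{test}
\Eb\|\nu-\mu\|\ge|\Eb\mu(F)-\P(\xi\in F)| .
\end{equation}

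\subsection{Proofs of Theorems \ref{th1} to \ref{th4}}

\begin{proof}[Proof of Theorem \ref{th1}]
Here $G=U$, $\kappa=\beta_*^2/\beta^2>1$, and the claimed limit is $(\kappa+\gamma)/(\kappa-1)$. Put $m:=\lceil(\log n)^2\rceil$ and $W_z^j:=\sum_{y\ge z,\,|y|=|z|+j}e^{-U_z(y)}$.

\smallskip\noindent$\bullet$ \emph{Lower bound.} Let $0<\alpha<(1+\gamma)/(\kappa-1)$, and let $F$ be the set of leaves in $\mathcal P_m$ with $U^\#\ge\alpha\log n$. By \eqref{L2} and \eqref{max},
\[
\P(\xi\in F)\le3m(Q+1)n^{-\kappa\alpha}.
\]
By Lemma \ref{falls}, $\Eb\mu(F)-\varepsilon n^{-\gamma}\ge cn^{-\gamma}$. In view of \eqref{test}, $\Delta_n(Q)\le\varepsilon n^{-\gamma}$ thus forces $Q+1\ge cn^{\kappa\alpha-\gamma}/m$. Let $\alpha$ increase to $(1+\gamma)/(\kappa-1)$.

\smallskip\noindent$\bullet$ \emph{The sampler.} Fix $\eta>0$ and let $\Lambda:=n^{(1+\gamma+2\eta)/(\kappa-1)}$. As in the sequential sampler of \cite{LW}, we descend one generation at a time after looking ahead. Here the look-ahead is done by excursions.

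At a vertex $z$ with children $u,v$, put $m_z:=m\wedge(n-|z|)$ and repeat independent \emph{trials}. A trial is an excursion in the subtree formed by $z$ and its descendants over $m_z$ generations. Let $T:=\sum_xN_x$, and let $T_u$ (resp.\ $T_v$) be the sum of $N_x$ over the vertices of the last generation descending from $u$ (resp.\ $v$). A trial is aborted as soon as it is seen that $T>\Lambda$, and we call $T\wedge\Lambda$ its length. If $T\le\Lambda$, we move to $u$ with probability $T_u/\Lambda$ and to $v$ with probability $T_v/\Lambda$. In all other cases we start a new trial. If the total length spent at $z$ is about to exceed $\Lambda n^{2\eta}$, we give up and move to $u$. The budget is at most $2n^{1+2\eta}\Lambda$.

\smallskip\noindent$\bullet$ \emph{Error of one step.} Let $p_u:=e^{-\nabla U(u)}Z_u$ and $q_u:=\Ee[T_u\un_{\{T\le\Lambda\}}]$, and likewise for $v$. Under $\mu$ the line moves from $z$ to $u$ with probability $p_u/Z_z$, where $Z_z=p_u+p_v$. If it never gave up, the sampler would do so with probability $q_u/(q_u+q_v)$. These two laws are at distance at most $d_z/Z_z$, where $d_z:=|p_u-q_u|+|p_v-q_v|$. Since $\Ee T_u=e^{-\nabla U(u)}W_u^{m_z-1}$, which equals $p_u$ when $m_z<m$, Lemma \ref{part} and \eqref{U2} give
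\begin{equation}\label{dz}
\Eb d_z\le Ce^{-cm}+\Lambda^{1-\kappa}\,\E T^\kappa\le Cm^{4\kappa}n^{-1-\gamma-2\eta}.
\end{equation}

Next we bound the probability of giving up. Let $s_z:=\Ee T=\sum_{j\le m_z}W_z^j$, and suppose that $d_z\le Z_z/2$ and $s_z\le n^\eta Z_z$. A trial succeeds with probability $(q_u+q_v)/\Lambda\ge Z_z/(2\Lambda)$. By Wald's identity, the total length until success has quenched mean at most $2\Lambda n^\eta$, so it exceeds $4\Lambda n^\eta$ with probability at most $1/2$. Each trial has length at most $\Lambda$. Restarting at the end of a trial, we see that the total length exceeds $5j\Lambda n^\eta$ with probability at most $2^{-j}$.

In all cases, the error of the step at $z$ is therefore at most
\[
\delta_z:=3d_z/Z_z+\un_{\{s_z>n^\eta Z_z\}}+2^{-\lfloor n^\eta/5\rfloor}.
\]
The event $\{s_z>n^\eta Z_z\}$ implies $Z_z<n^{-\eta/2}W_z^j$ for some $j\le m_z$. So \eqref{dz} and Lemma \ref{part} give $\Eb[Z_z\delta_z]\le Cm^{4\kappa}n^{-1-\gamma-2\eta}$.

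\smallskip\noindent$\bullet$ \emph{Conclusion.} Coupling the two descents step by step,
\[
\|\nu-\mu\|\le\sum_{|z|<n}\mu(z)\delta_z=Z^{-1}\sum_{|z|<n}e^{-U(z)}Z_z\delta_z .
\]
The variable $Z_z\delta_z$ is independent of $U(z)$. Hence, by Lemma \ref{part},
\[
\Eb\|\nu-\mu\|\le\Pb(Z<n^{-\eta})+Cm^{4\kappa}n^{-\gamma-\eta}=o(n^{-\gamma}).
\]
The exponent of the budget tends to $1+(1+\gamma)/(\kappa-1)$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Since $b_*>1$, there are $0<t_1<t_2\le1$ and $c_0>0$ with $\beta\sqrt{A'}/\sigma\ge1+c_0$ on $[t_1,t_2]$. Put
\[
t:=\lfloor\sqrt{n\ell}\rfloor,\quad j_1:=\lceil t_1n\rceil,\quad R:=\lfloor(t_2n-j_1)/(2t)\rfloor\asymp\sqrt{n/\ell},\quad j_2:=j_1+2tR .
\]
Then $b_k\ge1+c_0$ for $j_1<k\le j_2$. Cut $[j_1,j_2]$ into $R$ blocks $[j,j+2t]$. Let $\eta\in(0,1)$ be small. The constants in this proof do not depend on it. For a leaf $x$, we call a block
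\begin{itemize}
\item[--] \emph{slow} if $G(x_{j+2t})-G(x_j)\le\eta\ell$;
\item[--] \emph{flat} if $|G(x_k)-G(x_j)|\le2\eta\ell$ for all $k$ in the block.
\end{itemize}
Let $F_1$ be the set of leaves for which at least half of the blocks are slow and every slow block is flat. By Lemma \ref{flat}, $\Eb\mu(F_1)\to0$ if $\eta$ is small.

\smallskip\noindent$\bullet$ \emph{What an algorithm can return.} Let $L:=\eta^3\ell$, and let $\Phi_j:=\Eb\log Z_z$ for $|z|=j$. Let $B_z$ be the event that one of the following holds:
\begin{enumerate}
\item $V_z(y)\le-L$ for some $y\ge z$;
\item $|\log Z_z-\Phi_{|z|}|>C_0\sqrt{nL}$, where $C_0:=\sqrt2\sigma b_*$;
\item $|z|=j_1$ and $\sum_{y>z,\,|y|=j_2}e^{-V_z(y)}>e^L$.
\end{enumerate}
The variable $\log Z_z$ is a $\sigma b_*\sqrt n$-Lipschitz function of $(g(y),y>z)$. By \eqref{max}, Gaussian concentration and Markov's inequality, $\Pb(B_z)\le4e^{-L}$. Let $F$ be the set of leaves $x$ such that no $B_z$ with $z\le x$ occurs. By \eqref{L1}, $\P(\xi\in F)\to1$ uniformly over algorithms with budget $e^{L/2}$. By \eqref{test}, it remains to show that $\Eb\mu(F\setminus F_1)\to0$.

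\smallskip\noindent$\bullet$ \emph{The lines of $F\setminus F_1$ climb too much.} Let $x\in F\setminus F_1$ and $\overline V_k:=\max_{i\le k}V(x_i)$. Then $0\le\overline V_k-V(x_k)\le L$. By \eqref{abel}, for $j_1\le i\le i'\le j_2$,
\[
\Big|G(x_{i'})-G(x_i)-\sum_{i<k\le i'}b_k(\overline V_k-\overline V_{k-1})\Big|\le CL\le\eta\ell/2,
\]
provided $\eta$ is small. So $G$ never falls by more than $\eta\ell/2$ on $[j_1,j_2]$, and every slow block is flat. As $x\notin F_1$, more than half of the blocks are not slow. On each of these, $\overline V$ gains at least $\eta\ell/(2b_*)$. Writing $z:=x_{j_1}$ and $y:=x_{j_2}$ and using \eqref{abel} again, we get
\begin{equation}\label{climb}
G_z(y)-V_z(y)\ge c_0(\overline V_{j_2}-\overline V_{j_1})-CL\ge c\eta\sqrt{n\ell}.
\end{equation}

\smallskip\noindent$\bullet$ \emph{Their mass is small.} For a fixed $z$ in generation $j_1$, let $M_z$ be the minimum of $G_z$ over the descendants of $z$ in generation $j_2$. Its median is at most $Cn^{1/3}$ by Fact 2 and \eqref{abel}. By Gaussian concentration, $\Eb M_z\le C\sqrt n$. Keeping only the minimizing descendant in $Z_z$ gives $\Phi_{j_1}\ge\Phi_{j_2}-C\sqrt n$. Hence, for $z$ and $y$ as in \eqref{climb},
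\[
\frac{\mu(y)}{\mu(z)}=e^{-G_z(y)}\frac{Z_y}{Z_z}\le e^{-V_z(y)}\exp\big(-c\eta\sqrt{n\ell}+2C_0\sqrt{nL}+C\sqrt n\big).
\]
Sum over $y$, using the failure of the third condition, and then over $z$. This gives
\[
\mu(F\setminus F_1)\le\exp\big(-(c\eta-2C_0\eta^{3/2})\sqrt{n\ell}+C\sqrt n+L\big),
\]
which tends to zero if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By \eqref{max}, w.h.p.\ $V\ge-\log n$ on the whole tree. Now $G(x)-U(x)=\sum_k(b_k-1)^+\nabla V(x_k)$ and $(b_k)$ decreases, so \eqref{abel2} gives $G-U\ge-C\log n$ on this event. By Lemma \ref{conf}, $Z\ge e^{-Cn^{1/3}}$ w.h.p.\ and $\Psi_n(e^{C\ell})\to0$. Apply \eqref{G2} with $D=e^{\ell}$ and $\lambda=e^{C\ell}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Here $U=V$, and $G=b_*V$ if $\beta<\infty$. Denote the claimed limit by $\Psi(\zeta)$, and note that $\mathfrak e^\#=\max\mathfrak e$.

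The variables $\mathfrak m^\#$ and $\mathfrak e^\#$ have no atom in $(0,\infty)$. This is classical for $\max\mathfrak e$. The maximal downfall of $\mathfrak m$ takes place within $[s,1]$ for some rational $s>0$. On that interval the increments of $\mathfrak m$ are absolutely continuous with respect to those of a Brownian motion, whose maximal downfall has no atom by L\'evy's theorem. Fact 3 and \eqref{HU} now give
\[
\Psi_n(\lambda_n)\to\Psi(\zeta)\quad\text{whenever }\log\lambda_n\sim\zeta\sqrt n .
\]

Let $Q:=e^{\zeta\sqrt n}$. Taking $\lambda=n^3Q$ in \eqref{G1}, whose proof also covers $\beta=\infty$, yields $\liminf\Delta_n(Q)\ge\Psi(\zeta)$. If $\beta<\infty$, Fact 1 shows that $\Pb(\mathcal A_D)\to1$ for $D=n^{2b_*}$. Then \eqref{G2} with $\lambda=Q/(n^4D^4)$ gives the converse bound.

If $\beta=\infty$, let $h:=\zeta\sqrt n-2\log n$. Query the children of every vertex whose ancestral line satisfies $V\le h$, and return the best leaf found. The mean number of queries is at most $2(n+1)e^h=o(Q)$, so w.h.p.\ the budget suffices. The minimizer of $V$ is found if its line stays below $h$. By Fact 3, the probability of this tends to $1-\Psi(\zeta)$.
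\end{proof}

\subsection{Proof of Theorem \ref{th5}}

\emph{Lower bound.} We may assume $\lambda>n+1$. By \eqref{HU}, if $\xi\notin\Oc_\lambda$, then some $z\le\xi$ has a descendant $y$ with $U_z(y)\le-\log(\lambda/(n+1))$. By \eqref{max} and \eqref{L1}, this has probability at most $(n+1)^2(Q+1)/\lambda$. Now \eqref{test} gives \eqref{G1}.

\smallskip\noindent\emph{Upper bound.} Run $M:=\lceil n^2D^4\lambda\rceil$ independent excursions in $\Oc_\lambda$, with crossing numbers $N_x^1,\dots,N_x^M$. For each leaf $x$, let
\[
\hat p(x):=\frac1M\sum_{i=1}^MN_x^i\,e^{U(x)-G(x)},\qquad \mathcal R:=\sum_{|x|=n}\hat p(x).
\]
Thus $\mathcal R$ is a generalized range of the kind studied in \cite{AK}. Return $x$ with probability $\hat p(x)/\mathcal R$, or any leaf if $\mathcal R=0$.

We have $\Ee\hat p(x)=e^{-G(x)}\un_{\Oc_\lambda}(x)$. So $\Ee[\hat p(x)/(\mathcal R\vee Z)]$ is at most $\nu(x)$ and at most $\mu(x)$. Summing over $x$,
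\[
\|\nu-\mu\|\le\Ee(1-\mathcal R/Z)^+\le\mu(\Oc_\lambda^c)+Z^{-1}\Ee|\mathcal R-\Ee\mathcal R| .
\]
On $\mathcal A_D$, the last term is at most $D^2\big(\Ee[(\sum_{|x|=n}N_x)^2]/M\big)^{1/2}$. By \eqref{U1}, the mean of this bound is at most $\sqrt{n+2}/n$. The mean number of queries is at most $2M(n+1)$. Interrupting the algorithm after $n^4D^4\lambda$ queries therefore adds at most $C/n$ to the mean error. \hfill$\square$

\section{Proof of Proposition \ref{prop}}

\subsection{Preliminary}

We recall the standard description of the crossing numbers (see \cite{AR} and \cite[Lemma 3.1]{AK}). In this section $U$, $H$ and generations are counted from the root of $\mathcal S$ whenever an excursion is involved.

\begin{lemm}\label{cross}
Under $\Pe$, the following hold for an excursion in $\mathcal S$.
\begin{enumerate}
\item[(i)] For $x\in\mathcal S$, $\Pe(N_x\ge1)=e^{-U(x)}/H_x$. Given $N_x\ge1$, the variable $N_x$ is geometric with mean $H_x$.
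\item[(ii)] Given $(N_y,|y|\le k)$, the next generation is obtained as follows. Draw independent Gamma variables $\Gamma_y$ of shape $N_y$, $|y|=k$. Then draw the $N_u$, $u\in\mathcal S$, $|u|=k+1$, as independent Poisson variables with means $\Gamma_{u^*}e^{-\nabla U(u)}$.
\end{enumerate}
\end{lemm}

\begin{proof}
Point (i) is the gambler's ruin formula on the ancestral line of $x$. For (ii), run the walk in continuous time with one independent Poisson clock per oriented edge, of rate $1$ from $y$ to $y^*$ and of rate $e^{-\nabla U(u)}$ from $y$ to a child $u$. The total time $\Gamma_y$ spent at $y$ is the time of the $N_y$-th ring of the clock from $y$ to $y^*$.
\end{proof}

\subsection{Lower bound: the range of an arbitrary algorithm}

We use the independence of unexplored subtrees, as in \cite{Pem,ABM,HM}. Count $\xi$ as one more query, and let the trace $\mathcal T$ consist of the queried vertices and their ancestors.

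Until the first query of a vertex $y\ge z$, the run does not involve $(g(y),y\ge z)$. So $\{z\in\mathcal T\}$ is determined by the seed and the other variables. The event $\{z\in\mathcal P_m\}$ involves only $(g(y),y\le z)$. This pair of events is thus independent of $B_z$, and
\[
\E\sum_{z\in\mathcal T}\un_{B_z}\le p\,\E\#\mathcal T,\qquad \E\sum_{z\in\mathcal T\cap\mathcal P_m}\un_{B_z}\le p\,\E\#(\mathcal T\cap\mathcal P_m).
\]
Since $\#\mathcal T\le(n+1)(Q+1)$, we obtain \eqref{L1}.

For \eqref{L2}, reveal after each query the values of $g$ on the whole current trace. A query adds to the trace a path whose $g$-values are, given the past, independent standard Gaussians. Cut this path into groups of $m$ vertices. Each complete group has a non-positive sum with probability $1/2$, and no vertex after such a group lies in $\mathcal P_m$. Hence $\E\#(\mathcal T\cap\mathcal P_m)\le1+2m(Q+1)$. As $\mathcal P_m$ contains the ancestors of its elements, \eqref{L2} follows.

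\subsection{Upper bound: the moments of an excursion}

The mean of $N_x$ is given by Lemma \ref{cross}(i). The proof of \eqref{U1} is the computation on regular lines of \cite[Lemma 3.2]{AK}.

By (i), $\Ee[N_y(N_y+1)]=2H_ye^{-U(y)}$. Let $x\ne x'$ be leaves in $\Oc_\lambda$ with last common ancestor $y$. By (ii),
\[
\Ee[N_xN_{x'}]=\Ee[N_y(N_y+1)]\,e^{-U_y(x)-U_y(x')}\le2\lambda\,e^{-U(y)}e^{-U_y(x)}e^{-U_y(x')}.
\]
Also $\Ee N_x^2\le2\lambda e^{-U(x)}$. Sum these bounds over all pairs of leaves and take expectations. By \eqref{mom} with $p=1$, the diagonal contributes $2\lambda$, and each of the $n$ possible generations of $y$ contributes $\lambda$. This proves \eqref{U1}.

For \eqref{U2}, let $T^j:=\sum_{|x|=j}N_x$, and let $\mathcal F_j$ be generated by $(g(x),N_x)$, $|x|\le j$. By (ii), under $\P$ and given $\mathcal F_j$, the variables $\sum_{u^*=y}N_u-N_y$, $|y|=j$, are independent and centred. Their $p$-th absolute moments are at most $C_pN_y^p$ for every $p\ge1$. So $(T^j)$ is a martingale with finite moments of all orders. Put
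\[
a:=\|T^m\|_\kappa\ge1,\qquad B:=\max_{j\le m}\E\sum_{|y|=j}N_y^\kappa\in[1,a^\kappa].
\]
If $\kappa\le2$, the von Bahr--Esseen inequality gives $\E|T^{j+1}-T^j|^\kappa\le CB\le Ca^{\kappa/2}B^{1/2}$. If $\kappa>2$, we use Rosenthal's inequality, the bound $\sum N_y^2\le T^j(\sum N_y^\kappa)^{1/\kappa}$ and the Cauchy--Schwarz inequality:
\[
\E|T^{j+1}-T^j|^\kappa\le C\,\E\Big(\sum_{|y|=j}N_y^2\Big)^{\kappa/2}\le Ca^{\kappa/2}B^{1/2}.
\]
In both cases $a\le1+Cm\,a^{1/2}B^{1/(2\kappa)}$, so $a\le Cm^2B^{1/\kappa}$.

Finally, for $|y|=j\le m$, (i) gives
\[
\Ee N_y^\kappa\le Ce^{-U(y)}H_y^{\kappa-1}\le C(m+1)^{\kappa-1}\sum_{i\le j}e^{-U(y_i)}e^{-\kappa U_{y_i}(y)} .
\]
By \eqref{mom}, $B\le Cm^\kappa$. Hence $a\le Cm^3$ and $\|\sum_{j\le m}T^j\|_\kappa\le Cm^4$. \hfill$\square$

\section{Technical estimates for the Gibbs measure}

\subsection{High temperature}

In this subsection $\beta<\beta_*$, and $m$ and $W_z^j$ are as in the proof of Theorem \ref{th1}. We fix $p\in(1,\kappa\wedge2)$, so that \eqref{mom} is at most $e^{-c}$.

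\begin{lemm}\label{part}
Let $\eta>0$. Uniformly in $z$ and $j\le n-|z|$, we have $\Eb|Z_z-W_z^j|\le Ce^{-cj}$, and the quantities $\Pb(Z_z<n^{-\eta})$ and $\Eb[Z_z\un_{\{Z_z<n^{-\eta}W_z^j\}}]$ are negligible.
\end{lemm}

\begin{proof}
The martingale $(W_z^j)_j$ ends at $Z_z$. By the von Bahr--Esseen inequality and \eqref{mom}, $\Eb|W_z^{j+1}-W_z^j|^p\le Ce^{-cj}$. This gives the first claim. It also gives $\Eb Z_z^p\le C$, whence $\Pb(Z_z\ge1/2)\ge c$.

Consider the descendants $y$ of $z$ after $\lceil2\log_2\log n\rceil\wedge(n-|z|)$ generations. Outside an event of negligible probability, all of them satisfy $e^{-U_z(y)}\ge2n^{-\eta}$, and one of them satisfies $Z_y\ge1/2$ (leaves have $Z_y=1$). This gives the second claim.

Given the generations up to $|z|+j$, the ratio $Z_z/W_z^j$ is a convex combination of the $Z_y$, $y\ge z$, $|y|=|z|+j$. If it is below $n^{-\eta}$, at least half of the weight is carried by $\{y:Z_y<2n^{-\eta}\}$. This has conditional probability at most $2\Pb(Z_y<2n^{-\eta})$. On this event $Z_z\le W_z^j$, and $\Eb W_z^j=1$. The third claim follows.
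\end{proof}

\begin{lemm}\label{falls}
Let $\gamma\ge0$ and $0<\alpha<(1+\gamma)/(\kappa-1)$. Let $F$ be the set of leaves in $\mathcal P_m$ with $U^\#\ge\alpha\log n$. If $\gamma=0$, then $\Eb\mu(F)\to1$. If $\gamma>0$, then $n^\gamma\Eb\mu(F)\to\infty$.
\end{lemm}

\begin{proof}
For any set of leaves $F'$, we have $\Eb\mu(F')\le\Pb(Z<1/n)+n\Eb\sum_{x\in F'}e^{-U(x)}$. So a property of lines that has negligible probability in Lemma \ref{mto} has negligible mean Gibbs mass. This applies to $\mathcal P_m^c$, whose probability is at most $ne^{-cm}$. We may therefore ignore $\mathcal P_m$.

Choose $b<b_*$ with $\alpha(b^{-2}-1)<1+\gamma$, and $0<t_1<t_2\le1$ with $b_k\ge b$ for $k\in[t_1n,t_2n]$. Let $h:=\alpha\log n$. In this interval take at least $cn/\log n$ disjoint windows of length $\lceil2h/(\sigma^2(1-b^2))\rceil$. Over each window, the increment of $S$ has mean at most $h+1$ and variance at least $2hb^2/(1-b^2)$. It is therefore below $-h$ with probability at least
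\[
n^{-\alpha(b^{-2}-1)-o(1)}\ge n^{-1-\gamma+c}.
\]
Let $E$ be the event that this happens in some window. If $\gamma=0$, then $P(E^c)$ is negligible and we are done.

If $\gamma>0$, then $n^\gamma P(E)\to\infty$. Given the values of $g$ on the line of a leaf $x$, the mean of $Z$ is at most $\sum_{k=0}^ne^{-U(x_k)}$. Jensen's inequality and Lemma \ref{mto} give
\[
\Eb\,\mu(U^\#\ge h)\ge\Eb\Big[\un_E\Big/\sum_{k=0}^ne^{-S_k}\Big].
\]
Since $\Eb e^{-(p-1)S_k}\le e^{-ck}$, the terms with $k>t_1n$ sum to at most $1$ outside an event of negligible probability. The sum of the other terms is independent of $E$, and is at most $C$ with probability at least $1/2$. So the right-hand side is at least $cP(E)$ minus a negligible term.
\end{proof}

\subsection{Reduction to a one-dimensional law}

At low temperature $\Eb Z$ is exponentially larger than $Z$. We repair this by deleting the positions where the mean density of vertices is small. The two lemmas below hold for all $A$ and $\beta$.

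\begin{lemm}\label{prune}
There are deterministic compact intervals $I_1,\dots,I_n$ with the following properties. Call $x$ \emph{admissible} if $G(x_k)\in I_k$ for $1\le k\le|x|$, and let $\overline Z_r$ be the sum of $e^{-G(x)}$ over the admissible vertices of generation $r$. Then all vertices are admissible with probability at least $1-3/n$, and
\[
\Pb(\overline Z_r\ge\Eb\overline Z_r/2)\ge cn^{-7},\qquad 1\le r\le n .
\]
\end{lemm}

\begin{proof}
Let $\phi_k$ be the Gaussian density of $\nabla G$ in generation $k$. Define
\[
\rho_1:=2\phi_1,\qquad I_k:=\{y\in[-n^2,n^2]:\rho_k(y)\ge n^{-4}\},\qquad\rho_{k+1}:=2(\rho_k\un_{I_k})*\phi_{k+1}.
\]
By Pr\'ekopa's theorem and induction, $\rho_k$ is log-concave and continuous, so $I_k$ is a compact interval. The function $\rho_k$ is the mean density of the values $G(x)$, over the $x$ of generation $k$ whose parent is admissible. The probability that some vertex is not admissible is thus at most
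\[
n\cdot2n^2\cdot n^{-4}+\Pb(\max|G|>n^2)\le3/n .
\]
As the density of each $G(x)$ is bounded by $C$, it follows that $I_k$ has length at least $c$.

Let $h_r(y):=e^{-y}\un_{I_r}(y)$ and $h_k(y):=2\un_{I_k}(y)\int\phi_{k+1}(y'-y)h_{k+1}(y')\,dy'$ for $k<r$. On $I_k$ the function $\log h_k$ is $Cn^2$-Lipschitz. Therefore
\[
\Eb\overline Z_r=\int\rho_kh_k\ge n^{-4}\int_{I_k}h_k\ge cn^{-6}\sup h_k .
\]
The sum of $h_k(G(x))$ over the admissible $x$ of generation $k$ is a martingale in $k$, ending at $\overline Z_r$. Its terms are independent given the previous generations. So
\[
\mathrm{Var}\,\overline Z_r\le\sum_{k\le r}\int\rho_kh_k^2\le Cn^7(\Eb\overline Z_r)^2 .
\]
The Paley--Zygmund inequality concludes the proof.
\end{proof}

\begin{lemm}\label{boost}
Let $a>0$, and let $(M_n)$ be deterministic with $\Pb(Z\ge M_n)\ge n^{-a}$. Then w.h.p.\ $Z\ge n^{-C}M_n$, for some $C=C(a)$.
\end{lemm}

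\begin{proof}
Let $j:=\lceil(a+1)\log_2n\rceil$ and $Z':=\sum_{|x|=n-j}e^{-G(x)}$. Define $Z''$ like $Z'$, with $b_{k+j}$ and $\hat b_{k+j}$ in place of $b_k$ and $\hat b_k$. Then $Z''$ has the law of $Z_z$ for $|z|=j$.

Given the first $n-j$ generations, the mean of $Z$ is at most $e^{Cj}Z'$. So $Z\le n^CZ'$ outside an event of probability $n^{-a}/4$. The change of coefficients alters $G(x)$ by at most $C(j/n)\sum_k(1+|g(x_k)|)$. This is at most $C'j$ for all $x$, outside an event of probability $e^{-n}$. Hence
\[
\Pb(Z''\ge n^{-C}M_n)\ge n^{-a}/2 .
\]
There are at least $n^{a+1}$ independent variables $Z_z$ with $|z|=j$, so w.h.p.\ one of them is at least $n^{-C}M_n$. Also $\max_{|z|=j}G(z)\le Cj$ w.h.p., and $Z\ge e^{-G(z)}Z_z$.
\end{proof}

Let $\Q_r$ be the probability on paths $s=(s_1,\dots,s_r)$, with $s_0:=0$, whose density is proportional to
\[
\pi(s)\prod_{k\le r}\un_{I_k}(s_k),\qquad \pi(s):=e^{-s_r}\prod_{k\le r}\phi_k(s_k-s_{k-1}).
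\]
For a set $F$ of paths, $\Q_r(F)\,\Eb\overline Z_r$ is the mean contribution to $\overline Z_r$ of the vertices with $(G(x_k))_k\in F$.

We estimate $\Q_r$ by translating paths. Put $v_k:=\sigma^2b_k^2$ and $w_k:=1-1/b_k$. In a frozen generation, $e^{-y}\phi_k(y)$ is proportional to $\exp(-y^2/(2v_k)-w_ky)$. Let $j<i<j'\le r$, with all generations in $(j,j']$ frozen, and put $\tau:=\sum_{j<k\le i}v_k$ and $\tau':=\sum_{i<k\le j'}v_k$. The \emph{tent} $f$ is the path that vanishes outside $(j,j')$ and has increments $v_k/\tau$ on $(j,i]$ and $-v_k/\tau'$ on $(i,j']$. Thus $0\le f\le f_i=1$. Expanding the squares gives, for real $\theta$,
\begin{equation}\label{shift}
\log\frac{\pi(s+\theta f)}{\pi(s)}=-\theta\Big[\frac{s_i-s_j+\theta/2}{\tau}+\frac{s_i-s_{j'}+\theta/2}{\tau'}+w_rf_r+\sum_{k<r}(w_k-w_{k+1})f_k\Big].
\end{equation}
We also allow $j'=r+1$, with $(j,r]$ frozen. In that case $f$ is defined to equal $1$ on $[i,r]$, and \eqref{shift} holds without its second fraction. The scale $\ell$ enters through the identity $\ell^{3/2}=\sqrt n\log n$.

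\subsection{Low temperature}

\begin{lemm}\label{flat}
Let $\beta>\beta_*$, and let $F_1$ be as in the proof of Theorem \ref{th2}. If $\eta$ is small enough, then $\Eb\mu(F_1)\to0$.
\end{lemm}

\begin{proof}
We first check that the upper ends of the $I_k$ play no role. Let $\bar G_k:=\Eb G(x)$ for $|x|=k$, an increasing sequence. Follow from the root the child with the larger value of $G$. For $k\ge j_1$, Chebyshev's inequality shows that this line is above $\bar G_k+cn$ in generation $k$ with probability at least $1/2$. By Lemma \ref{prune},
\begin{equation}\label{ceil}
\max I_k\ge\bar G_k+cn\qquad(k\ge j_1).
\end{equation}

Given the first $k$ generations, the $Z_z$ with $|z|=k$ are i.i.d. Exchanging two of them shows that the conditional mean of $\mu(z)$ is a non-increasing function of $G(z)$. So the mean Gibbs mass of $\{z:|z|=k,\ G(z)>\bar G_k+n^{2/3}\}$ is at most the mean proportion of such vertices, which is at most $e^{-cn^{1/3}}$. We may thus replace $F_1$ by its subset $F_1'$ on which $s_j:=G(x_j)\le\bar G_j+n^{2/3}$ at all endpoints $j$ of blocks.

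By Lemmas \ref{prune} and \ref{boost}, w.h.p.\ all vertices are admissible and $Z\ge n^{-C}\Eb\overline Z_n$. Viewing $F_1'$ as a set of paths, we get
\[
\Eb\mu(F_1')\le o(1)+n^C\Q_n(F_1').
\]

Under $\Q_n$, condition on the values at the endpoints of the blocks, and assume that they satisfy the bound defining $F_1'$. This determines the slow blocks and makes the blocks independent. In a block $[j,j+2t]$, let $f$ be the tent with peak at $j+t$, and let $\theta:=5\eta\ell$. The translation by $\theta f$ sends a flat admissible path to a path that is not flat, and that is admissible by \eqref{ceil}. By \eqref{shift}, it multiplies the density by at least
\[
\exp(-C\eta^2\ell^2/t-C\eta\ell t/n)\ge n^{-C'\eta}\ge n^{-1/8},
\]
if $\eta$ is small. So each block is flat with conditional probability at most $(1+n^{-1/8})^{-1}$. Since $R\ge n^{1/4}$, the probability $\Q_n(F_1')\le(1+n^{-1/8})^{-R/2}$ is negligible.
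\end{proof}

\begin{lemm}\label{conf}
Let $\beta>\beta_*$ and $A''<0$. There is $C$ such that $Z\ge e^{-Cn^{1/3}}$ w.h.p.\ and $\Psi_n(e^{C\ell})\to0$.
\end{lemm}

\begin{proof}
Here $b_k-b_{k+1}\ge c/n$. The frozen generations are therefore $1,\dots,r$ for some $r\le n$. Moreover $w_k-w_{k+1}\ge c/n$ and $w_r\ge0$.

\smallskip\noindent$\bullet$ \emph{The partition function.} By Fact 2, \eqref{abel} and Lemma \ref{prune}, w.h.p.\ some admissible line has $|G|\le Cn^{1/3}$ up to generation $r$. Hence
\begin{equation}\label{floor}
\min I_k\le Cn^{1/3}\le\ell\quad(k\le r),\qquad\Eb\overline Z_r\ge e^{-Cn^{1/3}}.
\end{equation}

Let $|z|=r$. We claim that $\Pb(Z_z\ge cn^{-1/2})\ge cn^{-2}$. This is clear if $r=n$. Otherwise $G_z=U_z$ below $z$. Restrict the sum $Z_z$ to the lines on which $U_z\ge0$. By Lemma \ref{mto}, the mean of the restricted sum is $P(S_k\ge S_r,\ r<k\le n)$. This is at least $cn^{-1/2}$: the drift is non-negative, so we can ask the first step to exceed $1$ and compare the rest with a Brownian motion. The second moment is at most $n+1$, because $e^{-2U_z(y)}\le e^{-U_z(y)}$ at the last common ancestor $y$ of two such lines. The claim follows from the Paley--Zygmund inequality.

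Given the first $r$ generations, consider the fraction of $\overline Z_r$ carried by the $z$ with $Z_z\ge cn^{-1/2}$. It lies in $[0,1]$ and has mean at least $cn^{-2}$. So it is at least $cn^{-2}/2$ with probability at least $cn^{-2}/2$. With Lemma \ref{prune}, this gives $\Pb(Z\ge n^{-3}\Eb\overline Z_r)\ge n^{-10}$. By Lemma \ref{boost},
\begin{equation}\label{Zlow}
Z\ge n^{-C_1}\Eb\overline Z_r\quad\text{w.h.p.}
\end{equation}
Together with \eqref{floor}, this proves the first assertion.

\smallskip\noindent$\bullet$ \emph{The frozen generations.} Let $K>3$. The constants below do not depend on $K$. If $\max_{k\le r}s_k\ge K\ell$, there are $j<i<j'\le r+1$ such that
\[
s_j\le2\ell,\qquad s_i\ge K\ell,\qquad s_k>2\ell\ \text{ for }j<k<j',\qquad s_{j'}\le2\ell\ \text{ if }j'\le r .
\]
Fix such a triple and translate by $-\ell f$, where $f$ is its tent. By \eqref{floor}, admissible paths stay admissible. Every term in the bracket of \eqref{shift} is non-negative, and $\sum_{j<k<i}f_k\ge c(i-j-1)$. So the logarithm of the density increases by at least
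\[
c\,\frac{(K-3)\ell^2}{i-j}+c\,\frac{\ell(i-j-1)}n\ge c\sqrt{K-3}\,\log n-1 .
\]
The translated event has probability at most one. Summing over triples,
\begin{equation}\label{fr}
\Q_r\big(\max_ks_k\ge K\ell\big)\le Cn^{3-c\sqrt{K-3}}.
\end{equation}

\smallskip\noindent$\bullet$ \emph{The other generations.} For $r\le i<i+u\le n$, the increment $S_{i+u}-S_i$ has variance at most $\sigma^2u$ and mean at least $cu(u-1)/n$. Hence
\begin{equation}\label{unfr}
P(S_{i+u}-S_i\le-K\ell)\le\exp\Big(-\frac{(K\ell+cu(u-1)/n)^2}{2\sigma^2u}\Big)\le n^{-cK^{3/2}},
\end{equation}
as one sees by treating $u\le\sqrt{Kn\ell}$ and $u>\sqrt{Kn\ell}$ separately.

\smallskip\noindent$\bullet$ \emph{Conclusion.} Let $F$ be the set of leaves along which either $G$ reaches $K\ell$ by generation $r$, or $U$ has a downfall of at least $K\ell$ between generations $r$ and $n$. By Lemmas \ref{mto} and \ref{prune} and by \eqref{Zlow}--\eqref{unfr},
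\[
\Eb\mu(F)\le o(1)+n^{C_1}\big(Cn^{3-c\sqrt{K-3}}+n^{2-cK^{3/2}}\big),
\]
which tends to zero for $K$ large.

W.h.p.\ $V\ge-\log n$ on the whole tree, and then $G\ge-b_*\log n$ up to generation $r$ by \eqref{abel2}. On this event, a leaf $x\notin F$ has $|G(x_k)|\le K\ell$ for $k\le r$. By \eqref{abel} with weights $1/b_k$, it also has $|U(x_k)|=|V(x_k)|\le CK\ell$ for $k\le r$. So $U^\#(x)\le C'K\ell$, and \eqref{HU} ends the proof.
\end{proof}

\section*{Notations}

\noindent\emph{Algorithms.} $\xi$ is the output, $\nu$ its quenched law, $\Delta_n(Q)$ the optimal error and $Q_n(\varepsilon)$ the cost (Section 1).

\smallskip\noindent\emph{Parameters.} $\sigma^2=2\log2$, $b_k=\beta\sqrt{a_k}/\sigma$, $\hat b_k=b_k\wedge1$, $b_*=\beta/\beta_*$, $\kappa=(b_*\wedge1)^{-2}$ and $\ell=n^{1/3}(\log n)^{2/3}$.

\smallskip\noindent\emph{Environment.} $V$ is the normalized branching random walk, $G$ the energy, $U$ the potential and $Z_z$ the partition function below $z$ (Section 1.2).

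\smallskip\noindent\emph{Regular lines and excursions.} $H_x$, $U^\#$, $\Oc_\lambda$, $\Psi_n$ (Section 1.2); $N_x$, $\mathcal P_m$ (Section 1.3).

\smallskip\noindent\emph{One-dimensional objects.} $S$ (Lemma \ref{mto}); $I_k$, $\overline Z_r$, $\Q_r$ (Section 4.2).

\begin{thebibliography}{99}
\bibitem{ABM} L. Addario-Berry and P. Maillard. The algorithmic hardness threshold for continuous random energy models. \emph{Math. Stat. Learn.} 2 (2019).
\bibitem{AR} E. A\"id\'ekon and L. de Raph\'elis. Scaling limit of the recurrent biased random walk on a Galton--Watson tree. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{AK} P. Andreoletti and A. Kagan. Generalized range of slow random walks on trees. arXiv preprint (2021).
\bibitem{BK} A. Bovier and I. Kurkova. Derrida's generalized random energy models 2: models with continuous hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004).
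\bibitem{Chen} X. Chen. Scaling limit of the path leading to the leftmost particle in a branching random walk. \emph{Theory Probab. Appl.} 59 (2015).
\bibitem{CMM} X. Chen, T. Madaule and B. Mallein. On the trajectory of an individual chosen according to supercritical Gibbs measure in the branching random walk. \emph{Stochastic Process. Appl.} 129 (2019).
\bibitem{DS} B. Derrida and H. Spohn. Polymers on disordered trees, spin glasses, and traveling waves. \emph{J. Stat. Phys.} 51 (1988).
\bibitem{FZ} M. Fang and O. Zeitouni. Consistent minimal displacement of branching random walks. \emph{Electron. Commun. Probab.} 15 (2010).
\bibitem{FHS} G. Faraud, Y. Hu and Z. Shi. Almost sure convergence for stochastically biased random walks on trees. \emph{Probab. Theory Related Fields} 154 (2012).
\bibitem{GG} S. Ganguly and R. Gheissari. Local and global geometry of the 2D Ising interface in critical prewetting. \emph{Ann. Probab.} 49 (2021).
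\bibitem{Ho} F.-H. Ho. Sampling from the Gibbs measure of the continuous random energy model and the hardness threshold. arXiv preprint (2023).
\bibitem{HM} F.-H. Ho and P. Maillard. Efficient approximation of branching random walk Gibbs measures. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{HS09} Y. Hu and Z. Shi. Minimal position and critical martingale convergence in branching random walks, and directed polymers on disordered trees. \emph{Ann. Probab.} 37 (2009).
\bibitem{HS16} Y. Hu and Z. Shi. The slow regime of randomly biased walks on trees. \emph{Ann. Probab.} 44 (2016).
\bibitem{KP} R. M. Karp and J. Pearl. Searching for an optimal path in a tree with random costs. \emph{Artificial Intelligence} 21 (1983).
\bibitem{LW} H. Lee and Q. Wu. Sampling from the continuous random energy model in total variation distance. arXiv preprint (2024).
\bibitem{Mad} T. Madaule. First order transition for the branching random walk at the critical parameter. \emph{Stochastic Process. Appl.} 126 (2016).
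\bibitem{MZ} P. Maillard and O. Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
\bibitem{Pem} R. Pemantle. Search cost for a nearly optimal path in a binary tree. \emph{Ann. Appl. Probab.} 19 (2009).
\bibitem{SJ} A. Sinclair and M. Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Inform. and Comput.} 82 (1989).
\end{thebibliography}

\end{document}
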